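\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
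\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Skeletons of $W$-graphs: Rigidity and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1984, Gyoja defined an algebra whose modules are the $W$-graphs of a finite Coxeter group $W$, and conjectured that its simple
modules correspond to the irreducible representations of $W$. The stronger $W$-graph decomposition conjecture of Hahn was known for
dihedral groups, $B_3$, and $A_n$ with $n\leqslant 4$. In loose analogy with crystal skeletons, we attach a skeleton to every
$W$-graph. We use it to prove both conjectures for all symmetric groups and to disprove both in general: there are infinitely many simple
$W$-graphs in types $D_n$ $(n\geqslant 4)$, $B_n$ $(n\geqslant 6)$, $E_6$, $E_7$, $E_8$, and $F_4$. The decomposition conjecture also fails
in types $H_3$ and $H_4$. This decides it for every irreducible finite Coxeter group except $B_4$ and $B_5$.
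\end{abstract}

\keywords{$W$-graphs, Hecke algebras, crystal skeletons, dual equivalence graphs, Kazhdan--Lusztig cells}
\maketitle
\tableofcontents

\section{Introduction}
\label{section.introduction}

A $W$-graph records a representation of the Hecke algebra of a Coxeter group $W$ as a weighted graph whose vertices are labeled by descent
sets. These graphs were introduced by Kazhdan and Lusztig~\cite{KL}, and they are a standard way of writing down the irreducible
representations explicitly (see~\cite{GJ,GP}).

Gyoja~\cite{Gyoja} proved that for finite $W$ every irreducible representation $E$ is afforded by a $W$-graph $G(E)$. To do so he defined
an algebra $\Omega$ whose modules are the $W$-graphs (see \S\ref{section.algebra}). The $G(E)$ are pairwise non-isomorphic simple
$\Omega$-modules, and he expected that there are no others.

\begin{conjecture}[Gyoja~\cite{Gyoja}; see also~\cite{Hahn.2017}]
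\label{conjecture.Gyoja}
Over $\CC$, the algebra $\Omega/\rad\Omega$ has dimension $|W|$.
\end{conjecture}

Hahn~\cite{Hahn.2017} described $\Omega$ by a quiver with relations and proposed a stronger statement, in which $E_I\in\Omega$ is the projection onto the
vertices with label $I$.

\begin{conjecture}[$W$-graph decomposition conjecture~\cite{Hahn.2017}]
\label{conjecture.Hahn}
There are elements $F^\lambda\in\Omega$ for $\lambda\in\Irr(W)$ and a partial order $\preceq$ on $\Irr(W)$ such that:
\begin{enumerate}
\item[(Z1)] the $F^\lambda$ are orthogonal idempotents with sum $1$;
\item[(Z2)] the $F^\lambda$ commute with the $E_I$;
\item[(Z3)] $F^\lambda\Omega F^\mu=0$ unless $\lambda\preceq\mu$;
\item[(Z4)] $F^\lambda\Omega F^\lambda$ is a quotient of the algebra of square matrices of size $\dim\lambda$.
\end{enumerate}
\end{conjecture}

Hahn states this over suitable subrings of $\CC$ and proves it in types $I_2(m)$, $B_3$, and $A_1,\ldots,A_4$. To our knowledge, these were the
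only known cases of either conjecture.

Our goal is to settle the two conjectures. Our approach has a parallel in crystal theory. Brauner, Corteel, Daugherty, and Schilling~\cite{BCDS} showed that
the \defn{crystal skeleton} $\CS(\lambda)$, a contraction of a crystal due to Maas-Gari\'epy~\cite{MG}, can be recognized from its descent labels
and a few axioms. Its shortest edges form the dual equivalence graph, it has a single vertex whose label is maximal in dominance order, and
it can be rebuilt starting from that vertex. Our argument in type $A$ also uses dual equivalences and a top label. The \defn{skeleton} of a $W$-graph is obtained by contracting
the vertices with a given label to one vector space and keeping only the edges that generalize dual equivalences. Connected skeletons
lead to rigidity, and disconnected skeletons lead to counterexamples.

\subsection{Rigidity for the symmetric group}

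The extreme coefficients of any homomorphism of Hecke modules are homomorphisms of skeletons (Lemma~\ref{lemma.leading}). In type $A$, this
allows us to reconstruct a $W$-graph from its top label.

\begin{theorem}[Theorem~\ref{theorem.type A} and Corollary~\ref{corollary.type A}]
Conjecture~\ref{conjecture.Hahn} holds for every symmetric group, over every commutative ring, with respect to dominance order. In particular,
Conjecture~\ref{conjecture.Gyoja} holds for every symmetric group.
\end{theorem}

The closest earlier results concern the \emph{admissible} $W$-graphs of Stembridge~\cite{Stembridge}, which are bipartite and have nonnegative
integer weights subject to a symmetry condition. Chmutov~\cite{Chmutov} used Assaf's axioms~\cite{Assaf} to show that their simple edges form dual equivalence graphs in type $A$,
and Nguyen~\cite{Nguyen} proved that admissible cells of type $A$ are Kazhdan--Lusztig cells. We assume nothing about the weights, and in exchange our
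conclusion holds up to a constant change of basis. Our use of dual equivalence moves descends from Vogan's generalized
$\tau$-invariant~\cite{Vogan}, and removing the top label first is modeled on Lusztig's treatment of based modules~\cite[Chapter 27]{Lusztig.QG}.

\subsection{Deformations in other types}

Garfinkle and Vogan~\cite{GV} studied cells of type $D_4$ that are not connected by the analogues of dual equivalences. We show that if one piece
of a disconnected skeleton carries a $W$-graph of its own, then the whole graph can be deformed (Theorem~\ref{theorem.deformation}).

\begin{theorem}[Theorem~\ref{theorem.infinite}]
In types $D_n$ $(n\geqslant4)$, $B_n$ $(n\geqslant6)$, $E_6$, $E_7$, $E_8$, and $F_4$, the algebra $\Omega$ has infinitely many finite-dimensional simple
modules over $\CC$. Hence Conjectures~\ref{conjecture.Gyoja} and~\ref{conjecture.Hahn} are both false.
\end{theorem}

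We also disprove Conjecture~\ref{conjecture.Hahn} in types $H_3$ and $H_4$ (Theorem~\ref{theorem.H}). A failure over $\CC$ is a failure over each subring, so
together with Hahn's results we obtain the following classification.

\begin{corollary}
Let $W$ be an irreducible finite Coxeter group, not of type $B_4$ or $B_5$. Then Conjecture~\ref{conjecture.Hahn} holds for $W$ if and only if $W$ has
type $A_n$, $I_2(m)$, or $B_3$.
\end{corollary}

We do not decide either conjecture in types $B_4$ and $B_5$, nor Conjecture~\ref{conjecture.Gyoja} in types $H_3$ and $H_4$.

\subsection{Outline}

Section~\ref{section.background} collects what we need about $W$-graphs, crystal skeletons, and cells. Skeletons of $W$-graphs are defined in
Section~\ref{section.skeletons}. We treat the symmetric group in Section~\ref{section.type A} and construct the counterexamples in
Section~\ref{section.deformations}. In Section~\ref{section.D4}, we write out the family in type $D_4$ and verify it directly.

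\section{Background: $W$-graphs, crystal skeletons, and cells}
\label{section.background}

Throughout, $(W,S)$ is a finite Coxeter system, $k$ is a commutative ring, and $z=-(v+v^{-1})$. When $k$ is a field, we set $\KK=k(v)$.

\subsection{The $W$-graph algebra}
\label{section.algebra}

The Hecke algebra $H$ over $k[v^{\pm1}]$ has generators $T_s$ with $(T_s-v)(T_s+v^{-1})=0$. We use the generators $C_s=T_s-v$, for which $C_s^2=zC_s$.
Let $C_{s,t}^{(r)}=C_sC_tC_s\cdots$ with $r$ factors. If $st$ has order $m\geqslant 2$, the braid relation reads
\begin{equation}
\label{equation.braid}
	\sum_{0\leqslant j<m/2}(-1)^j\binom{m-1-j}{j}\Big(C_{s,t}^{(m-2j)}-C_{t,s}^{(m-2j)}\Big)=0.
\end{equation}
For $m=3$ this is $C_sC_tC_s-C_s=C_tC_sC_t-C_t$.

\begin{definition}[\cite{Gyoja,Hahn.2017}]
The \defn{$W$-graph algebra} $\Omega=\Omega(W)$ is the $k$-algebra generated by $e_s$ and $x_s$ for $s\in S$, subject to
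\begin{equation}
\label{equation.Xi}
	e_s^2=e_s,\qquad e_se_t=e_te_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,
\end{equation}
and to the requirement that the elements $C_s=ze_s+x_s$ of $\Omega[v^{\pm1}]$ satisfy~\eqref{equation.braid}.
\end{definition}

For $I\subseteq S$, put $E_I=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s)$. A \defn{$W$-graph} is an $\Omega$-module $M$ with a basis of \defn{vertices}, each
lying in some $E_IM$. The set $I$ is the \defn{label} of the vertex, and the matrix entries of the $x_s$ are the edge weights.

Every $\Omega$-module $M$ gives an $H$-module $M[v^{\pm1}]$, in which the $z$-eigenspace of $C_s$ is $e_sM[v^{\pm1}]$. Over a field we write $M_\KK=M\otimes\KK$.
The algebra $H_\KK$ is split semisimple for $k=\CC$~\cite{GP}.

\begin{remark}
\label{remark.irreducible}
Let $k=\CC$. Suppose that the common $z$-eigenspace of some of the $C_s$ is a line that generates $M_\KK$. In any direct sum decomposition, this line lies in one
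summand. Hence $M_\KK$ is irreducible.
\end{remark}

\subsection{Local relations}

For $s\neq t$, set
\[
	d_{st}=(1-e_t)\,x_s\,e_t .
\]
Any module $M$ satisfying~\eqref{equation.Xi} splits as $M_\emptyset\oplus M_s\oplus M_t\oplus M_{st}$, according to which of $s,t$ lie in the label. The operator $d_{st}$ maps
$M_t$ to $M_s$ and kills the other three summands. The next lemma is part of the polygon rule~\cite{Stembridge,Hahn.2017}.

\begin{lemma}
\label{lemma.local}
Let $st$ have order $m\geqslant 2$, and let $M$ satisfy~\eqref{equation.Xi}.
\begin{enumerate}
\item If~\eqref{equation.braid} holds, then $x_s-x_t$ and $x_sx_t-x_tx_s$ have zero component from $M_\emptyset$ to $M_{st}$.
\item For $m=2$, relation~\eqref{equation.braid} holds if and only if it holds on $M_\emptyset$ and $d_{st}=d_{ts}=0$.
\item For $m=3$, relation~\eqref{equation.braid} holds if it holds on $M_\emptyset$ and $d_{st},d_{ts}$ are inverse maps between $M_t$ and $M_s$.
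\end{enumerate}
\end{lemma}

\begin{proof}
Consider an alternating product of $r$ factors in which $C_t$ acts first. Its component from $M_\emptyset$ to $M_{st}$ is that of
$z^{r-1}x_t+z^{r-2}x_sx_t+\cdots$. The coefficients of $z^{m-1}$ and $z^{m-2}$ in~\eqref{equation.braid} give (1).

The relation always holds on $M_{st}$, and by symmetry it remains to consider $w\in M_s$. For $m=2$ it says that $x_tw\in e_sM$, that is, $d_{ts}w=0$.
In (3) we have $C_sC_tw=w+w'$ with $w'\in M_{st}[z]$, and both sides of the relation send $w$ to $zw'$.
\end{proof}

\subsection{Tableaux and crystal skeletons}
\label{section.tableaux}

Let $W=S_n$ with generators $s_1,\ldots,s_{n-1}$. For a composition $\alpha$ of $n$, let $I(\alpha)$ be the set of $s_i$ such that $i$ is not a partial sum of $\alpha$.
The vertices of $\CS(\lambda)$ are the standard tableaux $P\in\SYT(\lambda)$, labeled by their descent compositions $\Des(P)$. We put $\tau(P)=I(\Des(P))$. Let $P_\lambda$ be the
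tableau filled row by row, so that $\tau(P_\lambda)=I(\lambda)$. We use two properties.
\begin{enumerate}
\item[(C1)] The edges of $\CS(\lambda)$ supported on three letters form the dual equivalence graph~\cite[\S4.1]{BCDS}, which is connected~\cite{Haiman}.
\item[(C2)] If $P\in\SYT(\mu)$ and $\tau(P)\supseteq I(\lambda)$ for a partition $\lambda$, then $\mu\trianglerighteq\lambda$. If moreover $\mu=\lambda$, then $P=P_\lambda$.
\end{enumerate}
Property (C2) is the statement that $\lambda$ is the unique top label (see~\cite[\S5.5]{BCDS}). It holds because such a $P$ is the standardization of a semistandard tableau of
weight $\lambda$.

\subsection{Kazhdan--Lusztig cells}
\label{section.cells}

The Kazhdan--Lusztig basis $\{C_w\}$ makes the regular representation into a $W$-graph, in which $C_w$ is labeled by the left descent set of $w$. For $J\subseteq S$,
the $C_w$ whose right descent set contains $J$ span a submodule $R_J$. It is a union of left cells, and the cell of the longest element $w_J$ of $W_J$ is a quotient of it.
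The $H$-module $R_J[v^{\pm1}]$ is generated by $C_{w_J}$, subject only to $C_sC_{w_J}=zC_{w_J}$ for $s\in J$~\cite{KL,Deodhar}.

For $W=S_n$, the left cells are the fibers of the recording tableau, and they afford irreducible representations (see~\cite[\S\S4--5]{KL} and~\cite[Chapter 6]{BB}). We index the vertices of a cell by the
\emph{transposes} of the insertion tableaux, and call their common shape $\mu$ the shape of the cell. Then the following is true.
\begin{enumerate}
\item[(K1)] The vertex $P\in\SYT(\mu)$ has label $\tau(P)$. If $st$ has order $3$ and $\tau(P)\cap\{s,t\}=\{t\}$, then $d_{st}P$ is the neighbor of $P$ under the corresponding elementary
dual equivalence, and $d_{ts}d_{st}P=P$.
\item[(K2)] The cell $\Gamma_\lambda$ of $w_{I(\lambda)}$ has shape $\lambda$, and $w_{I(\lambda)}$ is its vertex $P_\lambda$. Every other cell in $R_{I(\lambda)}$ has shape $\mu\triangleright\lambda$.
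\end{enumerate}
Statement (K2) is (C2) applied to transposed recording tableaux.

\subsection{Invariant forms and induction}
\label{section.forms}

Let $\cO\subseteq\RR(v)$ be the ring of rational functions that are regular at $v=0$. For any finite $W$, the real $W$-graph $G(E)$ can be taken to be a subquotient of the regular
$W$-graph (see~\cite{Gyoja} and~\cite[\S2.7]{GJ}). The regular representation has a symmetric form for which the $T_w$ are orthonormal and the $T_s$ are self-adjoint, and the $C_w$
are orthonormal modulo $v$. Passing to an orthogonal complement, we see that $G(E)\otimes\cO$ has an invariant symmetric $\cO$-valued form that is positive definite at $v=0$.
This lattice consists of the vectors whose norm lies in $\cO$. Therefore:
\begin{enumerate}
\item[(F)] Every self-adjoint idempotent operator preserves $G(E)\otimes\cO$.
\end{enumerate}

For $J\subseteq S$, Howlett--Yin induction~\cite{HY}, in the form given by Hahn~\cite{Hahn.2020}, is an exact functor $\Ind$ from $\Omega(W_J)$-modules to $\Omega(W)$-modules that lifts induction of Hecke
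modules. It preserves finite-dimensionality. The module $M$ sits naturally in $\Ind M$ as an $\Omega(W_J)$-submodule, and it generates $\Ind M$.

\section{Skeletons of $W$-graphs}
\label{section.skeletons}

\subsection{Definition of the skeleton}

\begin{definition}
Let $\cT\subseteq\Omega$ be the subalgebra generated by all $e_s$ and $d_{st}$. The \defn{skeleton} of an $\Omega$-module is its restriction to $\cT$.
\end{definition}

If $t\in J\setminus I$, then $E_Ix_sE_J=E_Id_{st}E_J$. So the skeleton consists of the spaces $E_IM$ together with the edges between incomparable labels. These spaces and edges form part of Hahn's
quiver~\cite{Hahn.2017}. The remaining edges strictly enlarge the label, and we call them \defn{arcs}.

\begin{example}
By (K1) and (C1), the skeleton of $\Gamma_\lambda$ is the vector space spanned by the vertices of $\CS(\lambda)$, with their descent labels and their three-letter edges.
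\end{example}

\subsection{The skeleton as a limit}

The skeleton is the part of a $W$-graph that can be seen from the Hecke algebra at $v=0$ or $v=\infty$. We make this precise in two ways.

\begin{lemma}
\label{lemma.leading}
Let $\varphi=\sum_j\varphi_jv^j\colon N[v^{\pm1}]\to M[v^{\pm1}]$ be a nonzero $H$-homomorphism, where $N$ is finitely generated over $k$. Then the highest and the lowest nonzero
coefficients of $\varphi$ are $\cT$-homomorphisms.
\end{lemma}

\begin{proof}
Let $\varphi_r$ be the highest coefficient; the lowest is treated in the same way. The coefficients of $v^{r+1}$ and $v^r$ in $\varphi C_s=C_s\varphi$ give
\[
	\varphi_re_s=e_s\varphi_r\qquad\text{and}\qquad \varphi_rx_s-x_s\varphi_r=\varphi_{r-1}e_s-e_s\varphi_{r-1}.
\]
Since $\varphi$ respects the $z$-eigenspaces of $C_t$, we have $(1-e_t)\varphi_je_t=0$ for all $j$. Multiplying the second equation by $1-e_t$ on the left and by $e_t$ on the right
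yields $\varphi_rd_{st}=d_{st}\varphi_r$.
\end{proof}

\begin{lemma}
\label{lemma.limits}
Let $k$ be a field and $\Pi_s=C_s/z$. The operators
\[
	\Pi_s,\qquad (1-\Pi_t)\,C_s\,\Pi_t,\qquad \Pi_t\,C_s\,(1-\Pi_t)
\]
are regular at $v=0$, where they take the values $e_s$, $d_{st}$, and $d_{ts}$, respectively.
\end{lemma}

\begin{proof}
Expand in powers of $z^{-1}$ using $\Pi_t=e_t+z^{-1}x_t$. In the last two operators the coefficient of $z$ vanishes. Their constant terms are $d_{st}$ and
\[
	d_{ts}+e_se_t(x_s-x_t)(1-e_s)(1-e_t),
\]
and the latter equals $d_{ts}$ by Lemma~\ref{lemma.local}(1).
\end{proof}

\section{Characterization of $W$-graphs for the symmetric group}
\label{section.type A}

In this section $W=S_n$, the ring $k$ is arbitrary, and modules need not be finitely generated. We write $\varepsilon_\lambda=E_{I(\lambda)}$.

\subsection{Reconstruction from the top label}

\begin{lemma}
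\label{lemma.cell}
Let $\Gamma$ be a left cell of shape $\mu$, and let $\varphi\colon\Gamma[v^{\pm1}]\to M[v^{\pm1}]$ be a nonzero $H$-homomorphism. Then the highest and the lowest coefficients of $\varphi$
send $P_\mu$ to nonzero elements of $\varepsilon_\mu M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma.leading}, these coefficients are nonzero $\cT$-homomorphisms. By (K1) and (C1), the vertex $P_\mu$ generates $\Gamma$ over $\cT$.
\end{proof}

\begin{proposition}
\label{proposition.top}
Let $M$ be an $\Omega$-module.
\begin{enumerate}
\item Suppose $\varepsilon_\mu M=0$ for all $\mu\triangleright\lambda$. Then for each $u\in\varepsilon_\lambda M$ there is an $\Omega$-homomorphism $\Gamma_\lambda\to M$ with $P_\lambda\mapsto u$.
\item If $\varepsilon_\mu M=0$ for all partitions $\mu$, then $M=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $J=I(\lambda)$ and assume $u\neq0$. Since $C_su=zu$ for $s\in J$, there is an $H$-homomorphism $\varphi\colon R_J[v^{\pm1}]\to M[v^{\pm1}]$ with $C_{w_J}\mapsto u$.

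Suppose $\varphi$ is nonzero on a vertex outside $\Gamma_\lambda$. Choose a cell $\Gamma$ containing such a vertex that is minimal in the left order. Then $\varphi$ kills all lower cells, so it induces a nonzero homomorphism
on $\Gamma[v^{\pm1}]$. By (K2), the shape $\mu$ of $\Gamma$ satisfies $\mu\triangleright\lambda$, and $\varepsilon_\mu M\neq0$ by Lemma~\ref{lemma.cell}. This is a contradiction.

Hence $\varphi$ factors through $\Gamma_\lambda[v^{\pm1}]$. Since $\varphi(P_\lambda)=u$ does not involve $v$, Lemma~\ref{lemma.cell} shows that the highest and lowest coefficients of $\varphi$ both occur in degree $0$.
So $\varphi$ is constant. As it commutes with $ze_s+x_s$, it commutes with $e_s$ and with $x_s$.

For (2), take $J=\emptyset$ and any nonzero $u\in M$. A minimal cell on which $\varphi$ is nonzero gives $\varepsilon_\mu M\neq0$ for some $\mu$.
\end{proof}

List the partitions of $n$ as $\lambda^1,\ldots,\lambda^N$, in any order such that $\lambda^i\triangleright\lambda^j$ implies $i<j$. Let $M_j$ be the submodule of $M$ generated by the $\varepsilon_{\lambda^i}M$ with $i\leqslant j$.
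Applying Proposition~\ref{proposition.top} to the quotients $M/M_{j-1}$ and $M/M_N$ gives the following.

\begin{corollary}
\label{corollary.filtration}
We have $0=M_0\subseteq M_1\subseteq\cdots\subseteq M_N=M$, and $M_j/M_{j-1}$ is a quotient of a direct sum of copies of $\Gamma_{\lambda^j}$.
\end{corollary}

\subsection{The decomposition of the $W$-graph algebra}

Let $\pi\colon\Omega\to\prod_\lambda\End_k(\Gamma_\lambda)$ be the action on the cells $\Gamma_\lambda$.

\begin{lemma}
\label{lemma.onto}
The kernel of $\pi$ is nilpotent, and $\pi$ is surjective even when restricted to $\cT$.
\end{lemma}

\begin{proof}
Corollary~\ref{corollary.filtration} for $M=\Omega$ gives $(\ker\pi)^N=0$.

For $P\in\SYT(\lambda)$, choose a path from $P_\lambda$ to $P$ in the dual equivalence graph. Let $a_P$ be the product of the $d_{st}$ along this path, and $b_P$ the product along the reversed path.
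By (K1), both act on the vertices of $\Gamma_\lambda$ as partial bijections. By (C2), $\varepsilon_\lambda$ acts on $\Gamma_\lambda$ as the projection onto $P_\lambda$. Hence $a_P\varepsilon_\lambda b_{P'}$ acts on $\Gamma_\lambda$ as
the matrix unit sending $P'$ to $P$. By (C2) again, it kills $\Gamma_\mu$ unless $\mu\trianglerighteq\lambda$. Surjectivity follows by induction down the dominance order.
\end{proof}

\begin{theorem}
\label{theorem.type A}
There are orthogonal idempotents $F^\lambda\in\cT$ with sum $1$, commuting with all $E_I$, such that:
\begin{enumerate}
\item $F^\mu\Omega F^\lambda=0$ unless $\mu\trianglerighteq\lambda$;
\item $\pi$ restricts to an isomorphism $F^\lambda\Omega F^\lambda=F^\lambda\cT F^\lambda\to\End_k(\Gamma_\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $I$, the components of $\pi(E_I)$ in the factors $\End_k(\Gamma_\lambda)$ are orthogonal idempotents. By Lemma~\ref{lemma.onto}, they lift to orthogonal idempotents $F_I^\lambda\in E_I\cT E_I$ with sum
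$E_I$. Set $F^\lambda=\sum_IF_I^\lambda$. These are orthogonal idempotents with sum $1$, and they commute with the $E_I$.

Let $\lambda=\lambda^j$, and apply Corollary~\ref{corollary.filtration} to $M=\Omega F^\lambda$. The idempotent $F^{\lambda^i}$ kills every layer except the $i$-th. In particular $F^\lambda$ kills $M/M_j$, so the generator
$F^\lambda$ lies in $M_j$ and $M=M_j$. Thus $F^{\lambda^i}M=0$ for $i>j$. If $\mu\not\trianglerighteq\lambda$, the list can be chosen with $\mu$ after $\lambda$. This proves (1).

If $r\in\ker\pi$, then $rF^\lambda\in M_{j-1}$. Since $F^\lambda M_{j-1}=0$, we get $F^\lambda rF^\lambda=0$. So $\pi$ is injective on $F^\lambda\Omega F^\lambda$. It maps $F^\lambda\cT F^\lambda$ onto $\End_k(\Gamma_\lambda)$ by
Lemma~\ref{lemma.onto}, which proves (2).
\end{proof}

Part (1) implies that $r\mapsto F^\lambda rF^\lambda$ is an algebra homomorphism. Hence each $F^\lambda M$ is an $\Omega$-module under the operators $F^\lambda e_sF^\lambda$ and $F^\lambda x_sF^\lambda$.

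\begin{corollary}
\label{corollary.type A}
Let $k$ be a field. The simple $\Omega(S_n)$-modules are the $\Gamma_\lambda$, and $\dim\Omega/\rad\Omega=n!$. Every $S_n$-graph that affords an irreducible representation is obtained from a Kazhdan--Lusztig cell by a
change of basis with entries in $k$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma.onto}, $\Omega/\rad\Omega\cong\prod_\lambda\End_k(\Gamma_\lambda)$. If $M_\KK$ is irreducible, then $M$ is simple.
\end{proof}

\section{Deformations of disconnected skeletons}
\label{section.deformations}

From now on $k=\CC$. Conjecture~\ref{conjecture.Hahn} has the following consequence, which we use to refute it.

\begin{remark}
\label{remark.consequence}
Under (Z1), (Z3), and (Z4), the subspace $\bigoplus_{\lambda\prec\mu}F^\lambda\Omega F^\mu$ is a nilpotent ideal with semisimple quotient, so it equals $\rad\Omega$. There is then at most one simple module for each $\lambda$,
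so the simple modules are exactly the $G(E)$. Moreover, for a finite-dimensional module $X$, every composition factor of $\rad X$ is strictly below some simple quotient of $X$ in the order $\preceq$.
\end{remark}

\subsection{The construction}

Let $G$ be a finite-dimensional $\Omega$-module with a vector space decomposition $G=A\oplus B$. We write $x_s^{AB}\colon B\to A$ for a block of $x_s$, and similarly for the other blocks.

\begin{definition}
A nonzero proper subspace $A\subset G$ is a \defn{detachable piece}, with complement $B$, if:
\begin{enumerate}
\item $A$ and $B$ are $\cT$-submodules;
\item the blocks $e_s^{AA}$ and $x_s^{AA}$ make $A$ into an $\Omega$-module;
\item $G_\KK$ and $A_\KK$ are irreducible.
\end{enumerate}
\end{definition}

By (1), the blocks $x_s^{AB}$ and $x_s^{BA}$ consist of arcs. We double the piece $A$ and let these arcs depend on $z$. For $\gamma\in\CC$, put
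\[
	\alpha=\alpha_0+z\alpha_1=(1-\gamma z,\ \gamma),\qquad
	\beta=\beta_0+z\beta_1=\binom{1}{z},\qquad
	g=\begin{pmatrix}1&-\gamma\\ z&1-\gamma z\end{pmatrix}.
\]
Then $\det g=1$, the first column of $g$ is $\beta$, the first row of $g^{-1}$ is $\alpha$, and $\alpha_1\beta_1=0$. On $M_\gamma=B\oplus(A\otimes\CC^2)$, define
\begin{equation}
\label{equation.deformed}
	C_s'=\begin{pmatrix} C_s^{BB} & x_s^{BA}\otimes\alpha\\ x_s^{AB}\otimes\beta & C_s^{AA}\otimes1\end{pmatrix}=ze_s'+x_s',
\end{equation}
where $e_s'$ and $x_s'$ do not depend on $z$.

\begin{theorem}
\label{theorem.deformation}
If $A$ is a detachable piece of $G$, then the operators $e_s'$ and $x_s'$ make $M_\gamma$ into an $\Omega$-module. The modules $M_\gamma$ with $\gamma\neq0$ are simple and pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Identify $M_\gamma$ with $G\oplus A$, placing the piece $A$ of $G$ in the first coordinate of $\CC^2$. Then $C_s'$ is the conjugate by $1\oplus(1\otimes g)$ of the action of $C_s$ on $G\oplus A$. Hence the $C_s'$
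satisfy~\eqref{equation.braid}, and it remains to check~\eqref{equation.Xi}.

Write $e_s$ for the idempotents of $G\oplus A$. Then $e_s'=e_s+y_s$, where
\[
	y_s=x_s^{AB}\otimes\beta_1+x_s^{BA}\otimes\alpha_1 .
\]
Both $y_s$ and $x_s'$ kill $e_sM_\gamma$ and take values in it. This gives $(e_s')^2=e_s'$, $e_s'x_s'=x_s'$, and $x_s'e_s'=0$. For $s\neq t$,
\[
	[e_s',e_t']=[e_s,y_t]-[e_t,y_s]+[y_s,y_t].
\]
Since $y_t$ consists of arcs, $[e_s,y_t]=e_se_t\,y_t\,(1-e_s)(1-e_t)$. This is symmetric in $s$ and $t$ by Lemma~\ref{lemma.local}(1) for $G$, so the first two terms cancel.

Since $\alpha_1\beta_1=0$, we have $y_sy_t=x_s^{AB}x_t^{BA}\otimes\beta_1\alpha_1$. As a product of arcs, $x_s^{AB}x_t^{BA}$ goes from labels containing neither $s$ nor $t$ to labels containing both. Furthermore,
\[
	x_s^{AB}x_t^{BA}=(x_sx_t)^{AA}-x_s^{AA}x_t^{AA}.
\]
By Lemma~\ref{lemma.local}(1) for $G$ and for $A$, that component of the right side is symmetric in $s$ and $t$. Hence $[y_s,y_t]=0$, and $M_\gamma$ is an $\Omega$-module.

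The module $(M_\gamma)_\KK$ is the sum of the two non-isomorphic irreducibles $G_\KK$ and $A_\KK$. Its only proper nonzero submodules are therefore
\[
	B_\KK\oplus(A_\KK\otimes\beta)\qquad\text{and}\qquad A_\KK\otimes\binom{-\gamma}{1-\gamma z}.
\]
For $\gamma\neq0$, neither is spanned by constant vectors. So $M_\gamma$ is simple.

Finally, an isomorphism $M_\gamma\to M_{\gamma'}$ is a scalar on each of the two irreducible summands. It thus acts on $B$ by a scalar $c$ and on $A\otimes\CC^2$ by $1\otimes h$, where $c$ and $h$ are constant. They satisfy $h\beta=c\beta$ and
$(1-\gamma'z,\gamma')\,h=c\,(1-\gamma z,\gamma)$. The first equation forces $h=c\cdot\mathrm{id}$, and the second then gives $\gamma=\gamma'$.
\end{proof}

\subsection{Detachable pieces in types $D_4$ and $F_4$}

Below, the subscript of a vertex is its label. We list $x_s$ only on the vertices whose label does not contain $s$.

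\begin{proposition}
\label{proposition.D4}
In type $D_4$ there is a $W$-graph with a detachable piece.
\end{proposition}

\begin{proof}
Let $0$ be the central node, and let $\{i,j,l\}=\{1,2,3\}$. Define $G$ on the eight vertices $u_0$, $u_{123}$, $u_{0i}$, $u_{jl}$ by
\begin{gather*}
	x_0u_{123}=u_0,\qquad x_0u_{jl}=u_{0j}+u_{0l},\\
	x_iu_0=u_{123}+u_{0i},\qquad x_iu_{0j}=u_{ij},\qquad x_iu_{jl}=2u_{123}.
\end{gather*}
We apply Lemma~\ref{lemma.local}. For the pair $i,j$ we have $d_{ij}=d_{ji}=0$, and both $C_iC_j$ and $C_jC_i$ send $u_0\mapsto zu_{123}+u_{ij}$ and $u_{0l}\mapsto2u_{123}$.
For the pair $0,i$, the maps $d_{0i}$ and $d_{i0}$ match $u_0,u_{0j},u_{0l}$ with $u_{123},u_{ij},u_{il}$, and both sides of the braid relation send $u_{jl}\mapsto2u_{0i}$. So $G$ is a $W$-graph.

The vertex $u_{123}$ generates $G_\KK$, which is irreducible by Remark~\ref{remark.irreducible}. The span $A$ of $u_0$ and $u_{123}$ is joined to the other six vertices only by the arcs $u_0\to u_{0i}$ and $u_{jl}\to u_{123}$.
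On its own, $A$ is the irreducible two-dimensional $S_3$-graph, with $C_1=C_2=C_3$.
\end{proof}

\begin{proposition}
\label{proposition.F4}
In type $F_4$ there is a $W$-graph with a detachable piece.
\end{proposition}

\begin{proof}
Number the nodes $1,2,3,4$ along the diagram. Define $G$ on nine vertices by the following table.
\[
\begin{array}{c|ccccccccc}
	& u_2 & u_{12} & u'_{12} & u_{124} & u_{13} & u'_{13} & u_{14} & u_{23} & u_{24}\\ \hline
	x_1 & u_{13}+u_{12}+u'_{12} & & & & & & & u'_{13} & u_{14}\\
	x_2 & & & & & u_2+u_{124} & u_{23}+2u_{12} & u_{24}+2u_{124} & & \\
	x_3 & u_{13}+u_{23} & u'_{13} & 0 & u_{13} & & & u'_{13} & & u_{23}\\
	x_4 & 0 & u_{124} & -2u_{124} & & u_{124} & u_{14} & & u_{24} &
\end{array}
\]
For the three commuting pairs, the maps $d_{st}$ vanish, and $C_sC_t$ and $C_tC_s$ agree on $G_\emptyset$ with the following values:
\[
\begin{array}{lll}
	\text{pair }1,3: & u_2\mapsto zu_{13}+u'_{13}, & u_{24}\mapsto u'_{13};\\
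	\text{pair }1,4: & u_2\mapsto0, & u_{23}\mapsto u_{14};\\
	\text{pair }2,4: & u_{13}\mapsto zu_{124}, & u'_{13}\mapsto u_{24}+2u_{124}.
\end{array}
\]
For the pairs $1,2$ and $3,4$, the maps $d_{st}$ and $d_{ts}$ are inverse bijections. For the first pair $G_\emptyset=0$. For the second $G_{st}=0$, so both sides of the relation vanish on $G_\emptyset$.

For the pair $2,3$, put $Y=C_3C_2-2$, so that the relation reads $C_2YC_3=YC_3C_2$. The operator $Y$ sends $u_{13}$, $u'_{13}$, $u_{23}$ to $u_{23}$, $zu_{23}$, $(z^2-2)u_{23}$. Hence $C_2YC_3=zYC_3$, and the relation
is clear on the vertices whose label contains $2$. On $u_{13}$, $u'_{13}$, $u_{14}$, both sides give $z^2u_{23}$, $z^3u_{23}$, $z^2u_{23}$. So $G$ is a $W$-graph.

The vertex $u_{124}$ generates, in turn, $u_{13}$, $u_2$, $u_{23}$, $u'_{13}$, $u_{24}$, $u_{14}$, $u_{12}$, $u'_{12}$. So $G_\KK$ is irreducible by Remark~\ref{remark.irreducible}. The vertex $u'_{12}$ meets only the arcs
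$u_2\to u'_{12}\to u_{124}$, and a single vertex with label $\{1,2\}$ is a $W$-graph.
\end{proof}

\subsection{A detachable piece in type $B_6$}

Here we find the piece by branching to $B_5$ and recognize it with Theorem~\ref{theorem.type A}. Number the nodes $0,1,\ldots,5$, so that $1,\ldots,5$ generate $S_6$.

We recall the seminormal form (see~\cite[\S10.1]{GP}). The irreducible representation indexed by a bipartition has a basis $\{f_P\}$ indexed by standard bitableaux. It consists of joint eigenvectors, with distinct
eigenvalue sequences, of the operators $L_1=T_0$ and $L_{i+1}=T_iL_iT_i$. A box in row $a$ and column $b$ has \defn{content} $c=2(b-a)+1$ in the first component and $c=2(b-a)-1$ in the second. If $i$ lies in this box,
then $L_if_P=v^cf_P$ or $L_if_P=-v^cf_P$, respectively. Let $\zeta$ be the ratio of the eigenvalues of $L_i$ and $L_{i+1}$. For $i\geqslant1$,
\begin{equation}
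\label{equation.seminormal}
	T_if_P=\frac{v-v^{-1}}{1-\zeta}\,f_P+\kappa_i(P)f_{s_iP},\qquad
	\kappa_i(P)\,\kappa_i(s_iP)=\frac{(1-v^2\zeta)(1-v^{-2}\zeta)}{(1-\zeta)^2},
\end{equation}
where the term $f_{s_iP}$ is omitted if $s_iP$ is not standard.

\begin{proposition}
\label{proposition.B6}
In type $B_6$ there is a $W$-graph with a detachable piece.
\end{proposition}

\begin{proof}
Let $G=G(E)$ for the bipartition $((2,2,1),(1))$, so that $\dim G=30$. We work over $\RR$ and extend scalars at the end.

The $L_i$ are self-adjoint, so the $f_P$ are orthogonal. By (F), we may scale them to form a basis of $G\otimes\cO$, and their norms are then units. Their values $\bar f_P$ at $v=0$ form an orthogonal basis of $G$.
Let $A$ be spanned by the $\bar f_P$ with $6$ in the second component, and let $B$ be spanned by the others. Then $\dim A=5$.

Suppose that $i$ and $i+1$ have different contents in $P$. By self-adjointness, $\kappa_i(P)$ and $\kappa_i(s_iP)$ have the same order at $v=0$. By~\eqref{equation.seminormal}, their product lies in $\cO$, and hence so does each of them.
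Dividing by $z$, we find
\begin{equation}
\label{equation.descent}
	e_i\bar f_P=\begin{cases}\bar f_P&\text{if the content of $i$ is larger than that of $i+1$,}\\ 0&\text{if it is smaller.}\end{cases}
\end{equation}

\smallskip
\noindent\emph{Step 1: $A$ and $B$ are $\cT$-submodules.} We use Lemma~\ref{lemma.limits}. The Hecke algebra of $B_5$ preserves the two corresponding spans of the $f_P$. So $A$ and $B$ are stable under $e_s$ and $d_{st}$ for $s,t\neq5$.
By Lemma~\ref{lemma.local}(2), it remains to treat $e_5$, $d_{45}$, and $d_{54}$.

Let $C^{\mathrm{off}}$ be the part of $C_5$ that interchanges the two spans. It links each $P$ that has $6$ in the second component with $s_5P$. The contents of $4,5,6$ in such a $P$ are
\[
	(3,1,-1),\qquad(-3,1,-1),\qquad\text{or}\qquad(1,-3,-1).
\]
Thus $C^{\mathrm{off}}$ has entries in $\cO$, and $e_5$ preserves $A$ and $B$. The off-diagonal blocks of $d_{54}$ and $d_{45}$ are the values at $v=0$ of
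$(1-\Pi_4)C^{\mathrm{off}}\Pi_4$ and $\Pi_4C^{\mathrm{off}}(1-\Pi_4)$. In each of the three cases, the first entry is larger than both of the others or smaller than both. By~\eqref{equation.descent}, $e_4$ has the same
eigenvalue on $\bar f_P$ and $\bar f_{s_5P}$. Since $e_4$ is self-adjoint, it commutes with the value of $C^{\mathrm{off}}$ at $v=0$. So both blocks vanish.

\smallskip
\noindent\emph{Step 2: $A$ is a $W$-graph.} The restriction of $E$ to $S_6$ is induced from the shape $(2,2,1)$ of $S_5$. It has three constituents, of dimensions $16$, $5$, and $9$. So exactly three of the spaces
$F^\lambda G$ from Theorem~\ref{theorem.type A} are nonzero, they have these dimensions, and each is simple over $F^\lambda\cT F^\lambda$. Since $F^\lambda\in\cT$, both $A$ and $B$ are sums of these spaces. Hence $A$ is the one of
dimension $5$, and the blocks $e_i^{AA}$ and $x_i^{AA}$ for $i\geqslant1$ make it an $S_6$-graph with $A_\KK$ irreducible.

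The tableaux indexing $A$ have $1$ in the first component, so $C_0$ kills the corresponding $f_P$ and $e_0A=0$. Then $x_0=e_0x_0$ takes values in $B$, so $C_0^{AA}=0$. The relations~\eqref{equation.braid}
that involve the node $0$ have even $m$, and therefore hold trivially on $A$.
\end{proof}

\subsection{Parabolic subgroups}

\begin{theorem}
\label{theorem.infinite}
If $W$ has a standard parabolic subgroup of type $D_4$, $F_4$, or $B_6$, then $\Omega(W)$ has infinitely many finite-dimensional simple modules. In particular, Conjectures~\ref{conjecture.Gyoja} and~\ref{conjecture.Hahn} fail for $W$.
\end{theorem}

\begin{proof}
Let $W_J$ be such a subgroup. Theorem~\ref{theorem.deformation} and Propositions~\ref{proposition.D4}, \ref{proposition.F4}, and~\ref{proposition.B6} give infinitely many simple $\Omega(W_J)$-modules $M_\gamma$. Each is a submodule of the restriction
of $\Ind M_\gamma$. So each is a composition factor of the restriction of some finite-dimensional simple $\Omega(W)$-module. Finitely many such modules cannot account for all of the $M_\gamma$.
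Hence $\Omega/\rad\Omega$ is infinite-dimensional, and Conjecture~\ref{conjecture.Hahn} fails by Remark~\ref{remark.consequence}.
\end{proof}

\subsection{Types $H_3$ and $H_4$}

In type $H_3$, two different $W$-graphs share the same skeleton. This produces extensions in both directions.

\begin{theorem}
\label{theorem.H}
Conjecture~\ref{conjecture.Hahn} fails in types $H_3$ and $H_4$.
\end{theorem}

\begin{proof}
Number the nodes of $H_3$ so that the bond of order $5$ joins $1$ and $2$. For $\epsilon=\pm1$, define $N_\epsilon$ on the vertices $u_1,u_2,u_{13},u_{23}$ by
\begin{align*}
	x_1u_2&=u_1+u_{13}, & x_2u_1&=u_2, & x_3u_1&=\epsilon u_{13},\\
	x_1u_{23}&=u_{13}, & x_2u_{13}&=u_2+u_{23}, & x_3u_2&=u_{13}+\epsilon u_{23}.
\end{align*}
The operator $C_1C_2$ on the image of $C_1$, and the operator $C_2C_1$ on the image of $C_2$, both have characteristic polynomial $X^2-3X+1$. This gives~\eqref{equation.braid} for the pair $1,2$. For the other pairs we use
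Lemma~\ref{lemma.local}. Both sides of the relation send $u_2\mapsto(z+\epsilon)u_{13}$ for the pair $1,3$, and $u_1\mapsto(1+\epsilon z)u_{23}$ for the pair $2,3$. By Remark~\ref{remark.irreducible} applied to $u_{13}$, the modules
$(N_{\pm1})_\KK$ are irreducible. They are not isomorphic: an isomorphism would rescale $u_{13}$, hence it would rescale all four vertices by the same factor.

Now tensor with $\CC^2$, and replace $\epsilon$ in $C_3$ by the involution $\epsilon\left(\begin{smallmatrix}1&z\\0&-1\end{smallmatrix}\right)$. The result is conjugate over $\KK$ to $N_1\oplus N_{-1}$, so~\eqref{equation.braid} holds. The only change in the idempotents
is that $e_3$ acquires terms $u_1\to u_{13}$ and $u_2\to u_{23}$, which commute with $e_1$ and $e_2$. The other relations in~\eqref{equation.Xi} follow as in Theorem~\ref{theorem.deformation}. We obtain an exact sequence of $\Omega(H_3)$-modules
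\[
	0\to N_\epsilon\to M^\epsilon\to N_{-\epsilon}\to0 .
\]
The projection of $M^\epsilon_\KK$ onto its $N_\epsilon$-isotypic component has an entry $z/2$, which is not in $\cO$. Hence the sequence does not split, and $N_\epsilon$ is the only proper nonzero submodule of $M^\epsilon$.
By (F), applied to the corresponding central idempotent of the Hecke algebra of $H_3$, the module $M^\epsilon$ does not embed in the restriction of any $G(E)$.

Let $W$ have type $H_3$ or $H_4$, and suppose that Conjecture~\ref{conjecture.Hahn} holds. By Remark~\ref{remark.consequence}, every simple module is some $G(E)$. A homomorphism $\Ind M^\epsilon\to G(E)$ is not injective on $M^\epsilon$,
so it kills $N_\epsilon$ and hence $\Ind N_\epsilon$. Therefore $\Ind N_\epsilon\subseteq\rad(\Ind M^\epsilon)$, and $\Ind M^\epsilon$ has the same simple quotients as $\Ind N_{-\epsilon}$. By Remark~\ref{remark.consequence}, each simple quotient of
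$\Ind N_\epsilon$ is strictly below a simple quotient of $\Ind N_{-\epsilon}$. This holds for both signs, which is impossible in a finite poset.
\end{proof}

\section{The family of $W$-graphs in type $D_4$}
\label{section.D4}

We illustrate Theorem~\ref{theorem.deformation} by writing out $M_\gamma$ for the graph of Proposition~\ref{proposition.D4}. The computation below refutes both conjectures using only Lemma~\ref{lemma.local}.

\subsection{Vertices and edges}

Let $\{i,j,l\}=\{1,2,3\}$. After diagonalizing the $e_s'$, we obtain ten vertices:
\[
\begin{array}{c|cccc}
	\text{vertex} & a_1,\ a_2 & b_1,\ b_2 & p_i & q_i\\ \hline
	\text{label} & \{0\} & \{1,2,3\} & \{0,i\} & \{j,l\}
\end{array}
\]
The edges are
\begin{align*}
	x_0b_1&=a_1-\gamma(p_1+p_2+p_3), & x_ia_1&=b_1+4\gamma b_2+p_i+\gamma(q_j+q_l), & x_ip_j&=q_l+2b_2,\\
	x_0b_2&=a_2, & x_ia_2&=b_2+\gamma p_i, & x_iq_i&=2b_1,\\
	x_0q_i&=p_j+p_l-2a_2.
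\end{align*}

\subsection{Relations}

For the pair $1,2$ we have $d_{12}=d_{21}=0$, and both $C_1C_2$ and $C_2C_1$ act by
\begin{align*}
	a_1&\mapsto(z+2\gamma)b_1+(2+4\gamma z)b_2+(1+\gamma z)q_3,\\
	a_2&\mapsto(z+2\gamma)b_2+\gamma q_3,\\
	p_3&\mapsto2b_1+2zb_2 .
\end{align*}
For the pair $0,1$, the maps
\begin{align*}
	d_{10}&\colon\ a_1\mapsto b_1+4\gamma b_2+\gamma(q_2+q_3), & a_2&\mapsto b_2, & p_2&\mapsto q_3+2b_2, & p_3&\mapsto q_2+2b_2,\\
	d_{01}&\colon\ b_1\mapsto a_1-\gamma(p_2+p_3), & b_2&\mapsto a_2, & q_3&\mapsto p_2-2a_2, & q_2&\mapsto p_3-2a_2
\end{align*}
are inverse to each other, and both sides of the braid relation send $q_1\mapsto(2-2\gamma z)p_1$. The remaining pairs follow by symmetry. So this is a $W$-graph for every $\gamma$.

\subsection{The parameter}

The space $E_{\{0,1\}}M_\gamma$ is spanned by $p_1$. The element
\[
	E_{\{0,1\}}\,x_1\,E_{\{0\}}\,x_0\,E_{\{1,2,3\}}\,x_2\,E_{\{0,1\}}\in\Omega
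\]
follows the closed path $p_1\to b_2\to a_2\to p_1$, and so acts on this line by $2\gamma$. Each $M_\gamma$ therefore has a composition factor on which this element has eigenvalue $2\gamma$. As $\gamma$ varies, this gives infinitely many
simple modules. All of the $M_\gamma$ afford the same representation of the Hecke algebra, namely the sum of the irreducibles of dimensions $8$ and $2$.

\end{document}
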